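\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof.]{\par\noindent{\bf #1}\ }{\hfill\fbox{}\par\vspace{.2cm}}

\begin{document}

\title{Logarithmic blow-up of the critical norm in the three-dimensional fully parabolic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fully parabolic Keller-Segel system in $\R^3$, with arbitrary relaxation time and without symmetry. We establish a regularity criterion in terms of one band of level sets of the cell density $n$ at one time. As a consequence, if a solution blows up at time $T$, then $\sup_{s\le t}\int n(s)^{3/2}$ grows at least like $\log\frac1{T-t}$, up to a double logarithmic factor. Without that factor, this is the rate of self-similar blow-up. We also prove that for solutions bounded in weak $L^{3/2}$ the factor can be removed, and the lower bound holds at every time near $T$.
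\end{abstract}

\section{Introduction}

This paper is concerned with the following model for cells that move toward a chemical which they secrete:
\begin{equation}\label{KS}
\left\{\begin{array}{l}
\pa_t n-\Delta n=-\na\cdot(n\na c),\\[1mm]
\tau\pa_t c-\Delta c+\gamma c=n
\end{array}\right.
\qquad\mbox{in }\ \R^3\times(0,T).
\end{equation}
Here $n$ is the cell density, $c$ is the chemical concentration, $\tau>0$ is the relaxation time and $\gamma\ge0$ is the degradation rate. The model goes back to Patlak \cite{Pa} and Keller and Segel \cite{KS}. We assume throughout that
\begin{equation}\label{data}
0\le n_0\in L^\infty,\quad n_0\not\equiv0,\quad (1+|x|^2)n_0\in L^1,\quad c_0\in H^1\cap W^{1,\infty},
\end{equation}
and $T\in(0,\infty]$ denotes the maximal time of existence.

The scale invariant Lebesgue norm of the density is the $L^{3/2}$ norm. Our aim is to decide whether this norm must become unbounded at a singularity, and how fast (see Theorem \ref{thm2} below). In two dimensions the critical norm is the conserved mass, so the corresponding statement is false there.

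Let us review what is known in dimensions $d\ge3$. Data that are small in critical norms give global solutions \cite{CP,KoS}. Winkler \cite{W1,W2} constructed radial solutions that blow up in finite time, in balls and in the whole space. In bounded domains, a bound for $n$ in $L^\infty_tL^p_x$ with $p>d/2$ excludes blow-up \cite{BBTW}. The closest result to ours is due to Cao \cite{Cao}, who reached the exponent $d/2$ under the additional hypothesis that $\{n(t)^{d/2}\}_{t<T}$ is equi-integrable. This hypothesis rules out concentration of the norm at small scales, which is the main difficulty at the endpoint. Much more is known for radial solutions of the parabolic-elliptic system ($\tau=0$), where the profiles $|x|^{-2}$ have been studied in detail \cite{SW,ChS}. Those arguments use a scalar equation for the mass function, which is not available for \eqref{KS}.

For the Navier-Stokes equations the endpoint question was answered by Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Tao \cite{Tao} obtained a triple logarithmic rate, and Barker and Prange \cite{BP} obtained a single logarithm under a bound in the critical weak Lebesgue space. For the supercritical semilinear heat equation we refer to Miura and Takahashi \cite{MT} and Barker, Miura and Takahashi \cite{BMT}. We know of no published result of this kind for \eqref{KS}.

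We write $\norm{f}_{L^{3/2,\infty}}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{2/3}$. Our first result says that, at any fixed time, the density cannot skip a range of values on the way to its maximum.

\begin{theorem}\label{thm1}
There exist $K_0\ge e$ and $\ep_*>0$, depending only on $\tau$, with the following property. Let $(n,c)$ solve \eqref{KS}--\eqref{data}, and set
\[
K=K(t)=K_0+\norm{\na c_0}_{L^3}+\sup_{0\le s\le t}\norm{n(s)}_{L^{3/2,\infty}}.
\]
For $0<t_0<T_0<\infty$ there is $\lambda_0=\lambda_0(n_0,c_0,\tau,\gamma,t_0,T_0)$ such that if $t\in[t_0,T_0]$, $t<T$, $\lambda\ge\lambda_0$ and
\begin{equation}\label{gap}
\int_{\{\lambda\le n(t)\le K^{82}\lambda\}}n(t)^{3/2}\,dx\le\frac{\ep_*}{\log^3K},
\end{equation}
then
\[
\norm{n(t)}_{L^\infty}\le K^{63}\lambda\qquad\mbox{and}\qquad T-t\ge K^{-63}\lambda^{-1}.
\]
\end{theorem}

The exponents $82$ and $63$ have no significance. Counting bands of level sets, we obtain our main result.

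\begin{theorem}\label{thm2}
Let $(n,c)$, $K$ and $\lambda_0$ be as in Theorem \ref{thm1}. There is $C=C(\tau)$ such that for $t\in[t_0,T_0]$ with $t<T$,
\begin{equation}\label{apriori}
\max\Big\{\norm{n(t)}_{L^\infty},\frac1{T-t}\Big\}\le\lambda_0\exp\Big(C\Big(1+\int_{\R^3}n(t)^{3/2}\Big)\log^4K(t)\Big).
\end{equation}
Suppose that $T<\infty$. Then for all $t$ sufficiently close to $T$,
\begin{equation}\label{rate}
\sup_{0\le s\le t}\int_{\R^3}n(s)^{3/2}\,dx\ \ge\ \frac1C\,\frac{\log\frac1{T-t}}{\big(\log\log\frac1{T-t}\big)^4}.
\end{equation}
If in addition $K_\infty=\sup_{t<T}K(t)$ is finite, then for all $t$ sufficiently close to $T$,
\begin{equation}\label{rate2}
\int_{\R^3}n(t)^{3/2}\,dx\ \ge\ \frac1{C\log^4K_\infty}\,\log\frac1{T-t}.
\end{equation}
\end{theorem}

Both theorems are proved in Section 4.

\begin{remark}\label{rem1}
The system \eqref{KS} is invariant under
\begin{equation}\label{scale}
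n\mapsto r^2n(rx,r^2t),\qquad c\mapsto c(rx,r^2t),\qquad\gamma\mapsto r^2\gamma,
\end{equation}
which preserves $K$ and $\int n^{3/2}$. A solution comparable to $(T-t+|x|^2)^{-1}$ near the origin has $\int_{B_1}n^{3/2}\asymp\log\frac1{T-t}$. For $\tau=\gamma=0$ such a solution is known explicitly \cite{BCKSV}:
\[
n=\frac{4(6(T-t)+|x|^2)}{(2(T-t)+|x|^2)^2}.
\]
Thus \eqref{rate2} is the self-similar rate, and \eqref{rate} misses it only by a double logarithmic factor. We do not construct self-similar solutions for $\tau>0$. We also do not know whether that factor, or the supremum in \eqref{rate}, can be removed in general.
\end{remark}

\begin{remark}
The norm at time $t$ enters the exponent in \eqref{apriori} linearly, whereas the history of the solution enters only through $\log^4K$. In particular, the bound for $\norm{n}_{L^\infty}$ in terms of the $L^\infty_tL^{3/2}_x$ norm is singly exponential.
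\end{remark}

The proof uses neither backward uniqueness nor Carleman estimates. It rests on the known interpretation of \eqref{KS} as a gradient flow for the product of the Wasserstein and $L^2$ distances; see \cite{BCKKLL}. Let $\delta(s)$ be the energy dissipated during the last $s$ units of time before $t$. A convex energy would give $\delta\le s\delta'$, and regularity only requires $\delta(s)\ll\sqrt s$. The Keller-Segel energy is not convex. We show, however, that the loss of convexity at scale $\sqrt s$ is controlled by the size of the \emph{final} density at heights near $1/s$. This leads to $\delta\le\frac32s\delta'+\mbox{error}$, which suffices. The idea of counting scales at a final time is taken from \cite{Tao,BP}.

The rest of the paper has three sections. Section 2 contains two regularity criteria at a fixed time. In Section 3 we derive the differential inequality for $\delta$. In Section 4 we integrate it and prove Theorems \ref{thm1} and \ref{thm2}.

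\section{Regularity criteria at a fixed time}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^3)$, $\Gamma f=(4\pi|x|)^{-1}*f$ for the Newtonian potential, and $\mathcal M$ for the Hardy-Littlewood maximal operator. Constants $C$ depend at most on $\tau$. Constants $C_0$ may also depend on $n_0,c_0,\gamma,t_0,T_0$.

We use the standard local theory for \eqref{KS}--\eqref{data}. On compact subintervals of $[0,T)$, $n$ is bounded in $L^\infty\cap L^1((1+|x|^2)dx)$ and $c$ is bounded in $H^1\cap W^{1,\infty}$. For $t>0$ the solution is smooth and $n>0$. The mass $M=\int n$ is conserved, and $T<\infty$ only if $\norm{n(t)}_\infty$ is unbounded. Set
\begin{equation}\label{jg}
j=\na n-n\na c,\qquad g=n+\Delta c,
\end{equation}
so that $\pa_tn=\na\cdot j$ and $g=\tau\pa_tc+\gamma c$. With $H(n)=\int n\log n$, the free energy
\[
F=H(n)-\int nc+\frac12\int|\na c|^2+\frac\gamma2\int c^2
\]
satisfies
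\begin{equation}\label{energy}
\frac{dF}{dt}=-\int\frac{|j|^2}n-\tau\int|\pa_tc|^2.
\end{equation}

Our first lemma involves no time variable. When $j=g=0$ it is a version of the $\ep$-regularity theorem of Da Lio \cite{DL} for the Liouville equation; see also \cite{FWWW}. We need to allow $j,g\neq0$, and we give a direct proof.

\begin{lemma}\label{static}
There is an absolute constant $\ep_1>0$ with the following property. Let $n>0$ and $c$ be smooth on $\overline{B_1}\subset\R^3$, define $j,g$ by \eqref{jg}, and put
\[
\mathcal E^2=\int_{B_1}\Big(|\na c|^2+g^2+\frac{|j|^2}n\Big).
\]
If $\mathcal E\le\ep_1$, then $\norm{\na c}_{L^3(B_{1/8})}\le C\mathcal E$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Consider the scale invariant quantity
\[
\Psi(x,r)=\frac1r\int_{B_r(x)}(n+|\na c|^2)+r\int_{B_r(x)}\Big(g^2+\frac{|j|^2}n\Big).
\]
We claim that there are $\kappa\in(0,\frac14)$ and $\ep\in(0,\frac12)$ such that
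\begin{equation}\label{step}
\Psi(0,1)\le\ep\quad\Longrightarrow\quad\Psi(0,\kappa)\le\kappa^{3/4}\Psi(0,1).
\end{equation}
In Steps 1--3 we write $\Psi=\Psi(0,1)\le\frac12$, and $o(1)$ denotes a quantity that tends to zero with $\Psi$, uniformly in $n$ and $c$.

\smallskip\noindent\underline{Step 1} (Equi-integrability of $n$).\quad
For $0<\lambda\le1$ let $\ell_\lambda=\log(1+n/\lambda)$. Since $\na\ell_\lambda=(j+n\na c)/(n+\lambda)$ and $\ell_\lambda^2\le n/\lambda$, we have $\norm{\ell_\lambda}^2_{H^1(B_1)}\le C\Psi/\lambda$. The Sobolev inequality gives
\begin{equation}\label{level}
|B_1\cap\{n>\lambda\}|\le C(\Psi/\lambda)^3.
\end{equation}
Let $\zeta\in C_c^\infty(B_1)$ be a cutoff function equal to $1$ on $B_{3/4}$. Testing $n=g-\Delta c$ with $\zeta\ell_1$, we obtain
\begin{equation}\label{llogl}
\int_{B_{3/4}}n\log(1+n)\le C\Psi.
\end{equation}
Let $1\le A\le1/\Psi$. We apply \eqref{level} to the dyadic levels between $A\Psi$ and $1$. We use \eqref{level} with $\lambda=1$ on $\{1<n\le1/\Psi\}$, and \eqref{llogl} on $\{n>1/\Psi\}$. This yields
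\[
\int_{B_{3/4}\cap\{n>A\Psi\}}n\le C\Psi\Big(A^{-2}+\Psi+\frac1{\log(1/\Psi)}\Big).
\]
For a measurable set $Z\subset B_{3/4}$ with $|Z|\le1$, the choice $A=\min\{|Z|^{-1/3},1/\Psi\}$ gives
\begin{equation}\label{equi}
\int_Zn\le C\big(|Z|^{2/3}+o(1)\big)\Psi.
\end{equation}

\smallskip\noindent\underline{Step 2} (The field off the concentration set).\quad
Let $f=\zeta_1n$, where $\zeta_1\in C_c^\infty(B_{3/4})$ is a cutoff function equal to $1$ on $B_{5/8}$. Write $c=\Gamma f+\tilde c$. From $f=\zeta_1(g-\Delta c)$ we get $\norm{\na\Gamma f}_2\le C\sqrt\Psi$. Since $\Delta\tilde c=g$ in $B_{5/8}$, interior estimates give
\begin{equation}\label{tildec}
\norm{\na\tilde c}_{L^6(B_{1/2})}\le C\sqrt\Psi.
\end{equation}
Define the open set
\[
U=\Big\{x:\ \int_{B_r(x)}f>\sqrt\Psi\,r\ \mbox{ for some }r>0\Big\}.
\]
For $x\notin U$ we split the potential at distance $\rho$, as in Hedberg \cite{He}:
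\[
|\na\Gamma f(x)|\le C\big(\rho\,\mathcal Mf(x)+\sqrt\Psi/\rho\big).
\]
Optimizing in $\rho$ gives $|\na\Gamma f|^2\le C\sqrt\Psi\,\mathcal Mf$ off $U$. The inequality $|\{\mathcal Mf>\lambda\}|\le C\lambda^{-1}\int_{\{f>\lambda/2\}}f$ and \eqref{llogl} imply
\[
\int_{B_1}\mathcal Mf\le C\Psi+C\int f\log_+(2f/\Psi)\le C\Psi\log(1/\Psi).
\]
Together with \eqref{tildec}, this shows that for measurable $Z\subset B_{1/2}$,
\begin{equation}\label{offU}
\int_{Z\setminus U}|\na c|^2\le C\big(|Z|^{2/3}+o(1)\big)\Psi.
\end{equation}

\smallskip\noindent\underline{Step 3} (The field on the concentration set).\quad
By Vitali's lemma, $U$ is covered by balls whose radii sum to at most $5\sqrt\Psi$. Hence the projection $E_k$ of $U$ on the $k$-th coordinate axis satisfies $|E_k|\le10\sqrt\Psi$. Let $\xi\in C_c^\infty(B_{1/2})$ be a cutoff function equal to $1$ on $B_{1/4}$. Define a Lipschitz vector field $V$ by
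\[
V_k(x)=\xi(x)\,|E_k\cap(-\infty,x_k)|.
\]
Then $|V|\le C\sqrt\Psi$ and $\pa_lV_k=\xi\,1_{E_k}(x_k)\delta_{kl}+O(\sqrt\Psi)$. Testing the definition of $j$ with $V$ and using $n=g-\Delta c$, we obtain the Pohozaev identity
\[
\int\sum_{k,l}\Big(\frac12|\na c|^2\delta_{kl}-\pa_kc\,\pa_lc\Big)\pa_lV_k=\int n\,\na\cdot V+\int(j+g\na c)\cdot V.
\]
Let $Z$ be the set of $x\in B_{1/2}$ such that $x_k\in E_k$ for at least one $k$. Then $|Z|\le C\sqrt\Psi$. Up to $O(\sqrt\Psi)|\na c|^2$, the integrand on the left equals $\frac12\xi|\na c|^2$ on $U$, is at least $-C|\na c|^2$ on $Z\setminus U$, and vanishes elsewhere. Moreover $\int_{B_1}(|j|+|g||\na c|)\le C\Psi$. By \eqref{equi} and \eqref{offU},
\[
\int_U\xi|\na c|^2\le C\int_{Z\setminus U}|\na c|^2+C\int_Zn+C\Psi^{3/2}=o(1)\Psi.
\]
We now apply \eqref{equi} and \eqref{offU} on $B_\kappa$ and find $\Psi(0,\kappa)\le C(\kappa+\kappa^{-1}o(1))\Psi$. Choosing first $\kappa$ and then $\ep$, we obtain \eqref{step}.

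\smallskip\noindent\underline{Step 4} (Iteration).\quad
Testing $n=g-\Delta c$ with $\zeta$ gives $\int_{B_{3/4}}n\le C\mathcal E$. Hence $\Psi(x,\frac14)\le C\mathcal E$ for $|x|\le\frac12$. If $\ep_1$ is small, we can iterate \eqref{step} at each such point. Thus $f_0=n1_{B_{1/4}}$ satisfies
\[
\int_{B_r(x)}f_0\le C\mathcal E\,r^{7/4}\qquad\mbox{for all }x\in\R^3,\ r>0.
\]
Splitting the potential as in Step 2, we get $|\na\Gamma f_0|\le C\mathcal E^{4/5}(\mathcal Mf_0)^{1/5}$. Therefore $\na\Gamma f_0$ is bounded by $C\mathcal E$ in weak $L^5$, and so in $L^3(B_1)$. Finally, $\Delta(c-\Gamma f_0)=g$ in $B_{1/4}$, which gives $\norm{\na(c-\Gamma f_0)}_{L^6(B_{1/8})}\le C\mathcal E$.
\end{proof}

The second criterion is the usual subcritical one.

\begin{lemma}\label{local}
There is $\ep_2=\ep_2(\tau)>0$ such that the following holds for every $\gamma\ge0$. If $0<t'<T-1$ and $\norm{n(t')}_3+\norm{\na c(t')}_6\le\ep_2$, then $T>t'+2$ and $\norm{n(t'+1)}_\infty\le C$.
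\end{lemma}

\begin{proof}
Shift $t'$ to $0$. Duhamel's formula gives
\begin{align*}
\norm{n(t)}_3&\le\norm{n(0)}_3+C\int_0^t(t-s)^{-3/4}\norm{n}_3\norm{\na c}_6\,ds,\\
\norm{\na c(t)}_6&\le\norm{\na c(0)}_6+C\int_0^t(t-s)^{-3/4}\norm{n}_3\,ds.
\end{align*}
If $\ep_2$ is small, both norms stay below $C\ep_2$ for $t\le2$, as long as the solution exists. We apply Duhamel's formula three more times, each time with the integrable kernel $(t-s)^{-7/8}$. This bounds $\na c$ in $L^{12}$ for $t\ge\frac14$, then $n$ in $L^6$ for $t\ge\frac12$, and then $n$ in $L^\infty$ for $t\ge1$. In particular the solution extends beyond $t=2$.
\end{proof}

\section{Decay of the dissipated energy}

In this section we fix $t_1\in(0,T)$ and write $K=K(t_1)$. Define
\[
\beta=\gamma^2\sup_{t\le t_1}\norm{c(t)}_2^2,\qquad\delta(s)=F(t_1-s)-F(t_1)+\beta s\quad(0<s<t_1).
\]
By \eqref{energy}, $\delta$ is nonnegative, nondecreasing and absolutely continuous.

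\begin{proposition}\label{decay}
Let $\sigma>0$ be sufficiently small, depending on $\tau$. There exist $\ep_0>0$ and $K_0$, depending only on $\tau$ and $\sigma$, such that the following statements hold for almost every $s\in(0,t_1)$.
\begin{itemize}
\item[(a)] $\delta(s)\le\frac32s\delta'(s)+K^5\sqrt s$.
\item[(b)] If
\begin{equation}\label{good}
\int_{\{K^{-20}\le s\,n(t_1)\le K^{20}\}}n(t_1)^{3/2}\le\Big(\frac{\ep_0}{\log K}\Big)^3,
\end{equation}
then $\delta(s)\le\frac32s\delta'(s)+\sigma\sqrt s$.
\item[(c)] If \eqref{good} holds and $\sqrt s\,\delta'(s)\le10\sigma$, then
\[
s^{1/2}\norm{n(t_1-s)}_3+s^{1/4}\norm{\na c(t_1-s)}_6\le C\sigma^{1/6}.
\]
\end{itemize}
\end{proposition}

The proof takes up the rest of this section. The constants $C$ below do not depend on $\sigma$, $\ep_0$ or $K_0$.

Fix $s$ such that \eqref{energy} holds at $t_1-s$ with finite right-hand side. The scaling \eqref{scale} with $r=\sqrt s$ replaces $\delta(s)$, $\delta'(s)$ and $\beta$ by $\delta(s)/\sqrt s$, $\sqrt s\,\delta'(s)$ and $\sqrt s\,\beta$. So we may assume $s=1$. From now on $n,c,j,g,\pa_tc,F$ refer to the time $t_1-1$, and $n_1,c_1,F_1$ refer to the time $t_1$. We abbreviate
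\[
\delta=\delta(1),\qquad J=\int\frac{|j|^2}n,\qquad D=\delta'(1)=J+\tau\norm{\pa_tc}_2^2+\beta.
\]
Note that $\norm{g}_2^2\le CD$.

Let $W_2$ be the quadratic Wasserstein distance between measures of equal mass, without normalization, and put $d=W_2(n,n_1)$. The Benamou-Brenier formula \cite{Vi} and \eqref{energy} give
\begin{equation}\label{dist}
d^2+\tau\norm{c-c_1}_2^2+\beta\le\delta.
\end{equation}
Both $f=n$ and $f=n_1$ satisfy, for all $\lambda>0$,
\begin{equation}\label{tails}
\int_{\{f\le\lambda\}}f^2\le CK^{3/2}\lambda^{1/2},\qquad\int_{\{f>\lambda\}}f^p\le CK^{3/2}\lambda^{p-3/2}\quad(1\le p\le\tfrac54).
\end{equation}

We split $n_1=n_1^\flat+n_1^\sharp$ with $n_1^\flat=n_11_{\{n_1\le1\}}$, and introduce
\[
z=\Gamma(n-n_1),\qquad\varphi=c-\Gamma n+\Gamma n_1^\flat,\qquad h=\na c-\na\varphi=\na z+\na\Gamma n_1^\sharp,
\]
\[
a^2=\norm{n_1^\flat}_2^2+\norm{n_1^\sharp}_{6/5}^2,\qquad X=D+\norm{\na z}_2^2+a^2,\qquad Y=X+\delta.
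\]
Since $\Delta\varphi=g-n_1^\flat$, we have
\begin{equation}\label{phi6}
\norm{\na^2\varphi}_2+\norm{\na\varphi}_6+\norm{h}_2\le C\sqrt X.
\end{equation}

We also need $\norm{\na c}_{L^{3,\infty}}\le CK$. Returning to the time variable,
\[
\na c(t)=e^{-\gamma t/\tau}e^{t\Delta/\tau}\na c_0+\int_0^{t/\tau}e^{-\gamma\alpha}\na e^{\alpha\Delta}n(t-\tau\alpha)\,d\alpha.
\]
The first term is bounded by $K$ in $L^3$. In the integral, the part $\alpha<\rho^2$ is bounded by $CK\rho$ in $L^{3/2,\infty}$, and the part $\alpha>\rho^2$ is bounded by $CK/\rho$ in $L^\infty$. Thus the integral exceeds $CK/\rho$ only on a set of measure at most $\rho^3$, for every $\rho>0$, which proves the bound. By the weak-type Hardy-Littlewood-Sobolev inequality, $\norm{\na\varphi}_{L^{3,\infty}}\le CK$ as well. Interpolating with \eqref{phi6}, we get
\begin{equation}\label{phi4}
\norm{\na\varphi}_4^4\le CK^2X.
\end{equation}

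\begin{lemma}\label{convex}
We have
\[
\delta+\frac14\norm{\na z}_2^2\le H(n)-H(n_1)+\tau\norm{\pa_tc}_2\norm{c-c_1}_2+\beta+Ca^2+\Big|\int\varphi\,(n-n_1)\Big|.
\]
\end{lemma}

\begin{proof}
Put $w=c-\Gamma n$ and $w_1=c_1-\Gamma n_1$. Then $\Delta w=g$, $w-w_1=c-c_1-z$, and
\[
F=H(n)-\frac12\norm{\na\Gamma n}_2^2+\frac12\norm{\na w}_2^2+\frac\gamma2\norm{c}_2^2.
\]
By convexity of the last two terms and $g-\gamma c=\tau\pa_tc$, their contribution to $F-F_1$ is at most
\[
\int\na w\cdot\na(w-w_1)+\gamma\int c\,(c-c_1)=-\tau\int\pa_tc\,(c-c_1)-\int w\,(n-n_1).
\]
The second term of $F$ contributes exactly $-\int(\Gamma n_1)(n-n_1)-\frac12\norm{\na z}_2^2$. Finally $w+\Gamma n_1=\varphi+\Gamma n_1^\sharp$, and
\[
\Big|\int(\Gamma n_1^\sharp)(n-n_1)\Big|=\Big|\int n_1^\sharp z\Big|\le\frac14\norm{\na z}_2^2+Ca^2.
\]
Since $\delta=F-F_1+\beta$, the lemma follows.
\end{proof}

The next lemma is a variant of Loeper's estimate \cite{Lo}. As in Peyre \cite{Pe}, it uses bounds on only one of the two densities. For us this is the final density $n_1$.

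\begin{lemma}\label{transport}
Let $n_1=f_1+f_2+f_3$ with $f_i\ge0$. For every bounded Lipschitz function $\psi$ with $\na\psi\in L^4$,
\[
\Big|\int\psi\,(n-n_1)\Big|\le Cd\norm{f_1}_2^{1/2}\norm{\na\psi}_4+C\Big(d\norm{f_2}_{3/2}^{1/2}+d^{1/2}\norm{f_3}_1^{3/4}\Big)\norm{\na\psi}_6.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $\psi$ is smooth. Let $\mathcal T$ be the Brenier map from $n_1$ to $n$, so that $\int\psi\,(n-n_1)=\int(\psi\circ\mathcal T-\psi)\,n_1$. For $0<\alpha<1$ put $\mathcal T_\alpha x=(1-\alpha)x+\alpha\mathcal Tx$. Since $\mathcal T$ is monotone, $|\mathcal T_\alpha x-\mathcal T_\alpha y|\ge(1-\alpha)|x-y|$. Hence $\int u\circ\mathcal T_\alpha\le(1-\alpha)^{-3}\int u$ for every $u\ge0$. For $0\le f\le n_1$ and conjugate exponents $p,p'$,
\begin{align*}
\int|\psi\circ\mathcal T-\psi|\,f&\le d\int_0^1\Big(\int|\na\psi\circ\mathcal T_\alpha|^2f\Big)^{1/2}d\alpha\\
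&\le d\norm{f}_p^{1/2}\norm{\na\psi}_{2p'}\int_0^1(1-\alpha)^{-3/(2p')}\,d\alpha.
\end{align*}
The last integral converges for $p=2$ and for $p=\frac32$. This takes care of $f_1$ and $f_2$. For $f_3$ we use Morrey's inequality $|\psi(\mathcal Tx)-\psi(x)|\le C\norm{\na\psi}_6|\mathcal Tx-x|^{1/2}$ and H\"older's inequality.
\end{proof}

It remains to estimate $H(n)-H(n_1)$. To locate the region where Lemma \ref{static} applies, we set $\om=\om_1+\om_2$, where
\begin{align*}
\om_1(x)^2&=\int e^{-2|x-y|}|\na\varphi|^2\,dy,\\
\om_2(x)^2&=\int e^{-2|x-y|}\Big(|h|^2+g^2+\frac{|j|^2}n\Big)dy.
\end{align*}
The quantity $\mathcal E$ of Lemma \ref{static} for the ball $B_1(x)$ is at most $C\om(x)$. Moreover
\[
|\na\om_i|\le\om_i,\qquad|\na\om_1|^2\le e^{-2|\cdot|}*|\na^2\varphi|^2.
\]
In particular $\om(x)\le e^{|x-y|}\om(y)$. By \eqref{phi6} and Young's inequality for convolutions,
\begin{equation}\label{om}
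\norm{\om_2}_2+\norm{\om}_6+\norm{\om}_\infty+\norm{\na\om}_2+\norm{\na\om}_\infty\le C\sqrt X.
\end{equation}
Define
\[
\theta=\min\{\om^2,1\},\qquad m=\int n\theta.
\]
We have $\theta^2\le C(\om_1^4+\om_2^2)$ and $|\na\theta|\le2|\na\om|$. Thus \eqref{phi4} and \eqref{om} give
\begin{equation}\label{theta}
\norm{\theta}_2\le CK\sqrt X,\qquad\norm{\theta}_3\le CX,\qquad\norm{\na\theta}_4+\norm{\na\theta}_6\le C\sqrt X.
\end{equation}

We use the HWI inequality \cite{OV,Vi} in the following form. If $\rho_0,\rho_1$ are bounded nonnegative densities with equal mass and finite second moments, then
\begin{equation}\label{HWI}
H(\rho_0)\le H(\rho_1)+W_2(\rho_0,\rho_1)\sqrt{I(\rho_0)},\qquad I(\rho)=4\int|\na\sqrt\rho|^2.
\end{equation}
The constant $1$ in front of $W_2$ is important for us. We fix $\eta=\frac1{40}$.

\begin{lemma}\label{entropy}
We have
\begin{equation}\label{ent}
H(n)-H(n_1)\le d\sqrt J+2\eta Y+Cm\log K+CK^{-1}(1+X).
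\end{equation}
Furthermore, there is an absolute constant $\om_0>0$ such that $I(n)\le C(J+m)$ whenever $\norm{\om}_\infty\le\om_0/2$.
\end{lemma}

\begin{proof}
Let $\om_0\in(0,1)$ be a small absolute constant, to be fixed in Step 1. Put
\[
\mathcal B=\{\om\ge\om_0/2\},\qquad\chi=\min\{1,(2-2\om/\om_0)_+\}.
\]
Then $\chi=1$ off $\mathcal B$, and $\chi=0$ where $\om\ge\om_0$. Also $|\na\chi|\le2\cdot1_{\mathcal B}$ almost everywhere, and $\int_{\mathcal B}n\le4\om_0^{-2}m$. We split $n=n'+n''$ with $n'=\chi^2n$.

\smallskip\noindent\underline{Step 1} (Fisher information of $n'$).\quad
Let $f=\chi\sqrt n$. Since $J<\infty$ and $\na c$ is bounded, $f\in H^1$. If $f$ does not vanish identically on $B_{1/8}(x)$, then $\om(x)\le2\om_0$. For small $\om_0$, Lemma \ref{static} and the Sobolev inequality then give
\[
\int_{B_{1/8}(x)}|\na c|^2f^2\le C\om(x)^2\int_{B_{1/8}(x)}(|\na f|^2+f^2).
\]
Integrating in $x$, we obtain
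\[
\int|\na c|^2f^2\le C\int\om^2(|\na f|^2+f^2)\le C_1^2\om_0^2\,I(n')+Cm,
\]
where $C_1$ is absolute. Since $2\na f=\chi j/\sqrt n+f\na c+2\sqrt n\,\na\chi$, it follows that
\[
\sqrt{I(n')}\le\sqrt J+C_1\om_0\sqrt{I(n')}+C(1+\om_0^{-1})\sqrt m.
\]
We now fix $\om_0$ so small that
\begin{equation}\label{fisher}
\sqrt{I(n')}\le(1+\eta)\sqrt J+C\sqrt m.
\end{equation}
If $\norm{\om}_\infty\le\om_0/2$, then $n'=n$, and the last assertion of the lemma follows.

\smallskip\noindent\underline{Step 2} (Splitting the entropies).\quad
We have $n\log n-n'\log n'=n''\log n+n'\log(n/n')\le n''\log n+n''$. We distinguish the sets $\{n\le K^{10}\}$ and $\{n>K^{10}\}$, and on the latter we use \eqref{tails} with $p=\frac54$. This gives
\begin{equation}\label{H1}
H(n)\le H(n')+Cm\log K+CK^{-1}.
\end{equation}
Let $n_1'$ and $n_1''$ be the images of $n'$ and $n''$ under the Brenier map from $n$ to $n_1$. Then $n_1=n_1'+n_1''$ and $W_2(n',n_1')\le d$. Since $u\log u$ is superadditive, \eqref{HWI} yields
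\begin{equation}\label{H2}
H(n')\le H(n_1)-H(n_1'')+d\sqrt{I(n')}.
\end{equation}

\smallskip\noindent\underline{Step 3} (The term $H(n_1'')$).\quad
If $\mathcal B$ is empty, then $n_1''=0$. Otherwise we use $-u\log u\le u\psi+e^{-\psi}$ with
\[
\psi=\eta\dist(\cdot,\mathcal B)^2+10\log K.
\]
Because $n''$ is supported in $\mathcal B$, we have $\int n_1''\psi\le\eta d^2+Cm\log K$. On each unit lattice cube that meets $\mathcal B$, the function $\theta$ is bounded below by a positive absolute constant. By \eqref{theta}, the number of such cubes is at most $CK^2X$. Hence $\int e^{-\psi}\le CK^{-8}X$, and
\begin{equation}\label{H3}
-H(n_1'')\le\eta d^2+Cm\log K+CK^{-8}X.
\end{equation}
By \eqref{dist} and Young's inequality, $\eta d\sqrt J+Cd\sqrt m+\eta d^2\le2\eta Y+Cm$. So \eqref{ent} follows from \eqref{fisher}--\eqref{H3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}.]
By \eqref{dist} and the definition of $D$,
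\[
d\sqrt J+\tau\norm{\pa_tc}_2\norm{c-c_1}_2+\beta\le\frac12(\delta+D).
\]
If $K_0$ is large, Lemmas \ref{convex} and \ref{entropy} therefore give
\[
\delta+\frac14\norm{\na z}_2^2\le\frac12(\delta+D)+3\eta Y+C(a^2+K^{-1})+\mathcal R,
\]
where
\[
\mathcal R=Cm\log K+\Big|\int\varphi\,(n-n_1)\Big|.
\]
Recall that $4\eta=\frac1{10}$ and $Y=\delta+D+\norm{\na z}_2^2+a^2$. Rearranging, we see that
\begin{equation}\label{master}
\mathcal R\le\eta Y+R\quad\Longrightarrow\quad\delta+\frac14\norm{\na z}_2^2\le\frac32D+C(a^2+K^{-1}+R).
\end{equation}

\noindent$\bullet$ ({\bf Case (a)})\quad
By \eqref{tails}, $a^2\le CK^{5/2}$. We apply Lemma \ref{transport} with $f_1=n_1^\flat$, $f_2=0$ and $f_3=n_1^\sharp$. Using \eqref{tails}, \eqref{phi6} and \eqref{phi4}, we get
\[
\Big|\int\varphi\,(n-n_1)\Big|\le CK^{7/8}\delta^{1/2}X^{1/4}+CK^{9/8}\delta^{1/4}X^{1/2}\le CK^{9/8}Y^{3/4}.
\]
By \eqref{tails} and \eqref{theta},
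\[
m\le\norm{n1_{\{n\le1\}}}_2\norm{\theta}_2+\int_{\{n>1\}}n\le CK^{7/4}(1+\sqrt Y).
\]
Young's inequality gives $\mathcal R\le\eta Y+CK^{9/2}$. For large $K_0$, (a) now follows from \eqref{master}.

\smallskip\noindent$\bullet$ ({\bf Case (b)})\quad
Let $\ep=(\ep_0/\log K)^2$ with $\ep_0\le1$. Let $f_1$, $f_2$ and $f_3$ be the restrictions of $n_1$ to the sets $\{n_1<K^{-20}\}$, $\{K^{-20}\le n_1\le K^{20}\}$ and $\{n_1>K^{20}\}$. By \eqref{good} and \eqref{tails},
\[
\norm{f_1}_2\le CK^{-17/4},\qquad\norm{f_2}_{3/2}\le\ep,\qquad\norm{f_3}_1+\norm{f_3}_{6/5}^{6/5}\le CK^{-9/2}.
\]
Since $n_1^2\le n_1^{3/2}$ where $n_1\le1$, and $n_1^{6/5}\le n_1^{3/2}$ where $n_1>1$, it follows that $a^2\le C(\ep+K^{-1})$. Lemma \ref{transport}, together with \eqref{phi6}, \eqref{phi4} and \eqref{theta}, gives
\[
\Big|\int\varphi\,(n-n_1)\Big|+\Big|\int\theta\,(n-n_1)\Big|\le C\sqrt\ep\,Y+CK^{-1}(1+Y).
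\]
Furthermore,
\[
\int n_1\theta\le\norm{f_1}_2\norm{\theta}_2+\ep\norm{\theta}_3+\norm{f_3}_1\le C\ep X+CK^{-1}(1+X).
\]
Put $\nu=\ep_0+K_0^{-1/2}$. Since $\sqrt\ep\log K=\ep_0$, we have shown that
\[
a^2+K^{-1}\le C\nu,\qquad m+\mathcal R\le C\nu(1+Y).
\]
We choose $\ep_0$ small and $K_0$ large, depending on $\tau$ and $\sigma$. Then \eqref{master} gives
\begin{equation}\label{caseb}
\delta+\frac14\norm{\na z}_2^2\le\frac32D+\sigma,\qquad a^2\le\sigma,\qquad m\le\sigma(1+Y).
\end{equation}
This proves (b).

\smallskip\noindent$\bullet$ ({\bf Case (c)})\quad
If also $D\le10\sigma$, then $Y+m\le C\sigma$ by \eqref{caseb}. For small $\sigma$, \eqref{om} gives $\norm{\om}_\infty\le\om_0/2$. By Lemma \ref{entropy} and the Sobolev inequality,
\[
\norm{n}_3\le CI(n)\le C\sigma.
\]
Next, $h=\na\Gamma(n-n_1^\flat)$ and $\norm{n_1^\flat}_3^3\le a^2$. The Calder\'on-Zygmund inequality then gives $\norm{\na h}_3\le C$. By \eqref{phi6} and the Gagliardo-Nirenberg inequality,
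\[
\norm{\na c}_6\le\norm{\na\varphi}_6+C\norm{h}_2^{1/3}\norm{\na h}_3^{2/3}\le C\sigma^{1/6}.
\]
Undoing the scaling, we obtain (c).
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We fix $\sigma=\sigma(\tau)$ so small that Proposition \ref{decay} applies and the bound $C\sigma^{1/6}$ in (c) is at most the constant $\ep_2$ of Lemma \ref{local}. This determines $\ep_0$ and $K_0$. We set $\ep_*=\ep_0^3$, and we allow ourselves to enlarge $K_0$ further, depending only on $\tau$.

\begin{proof}[Proof of Theorem \ref{thm1}.]
Denote the time in the statement by $t_1$, and let $\delta$ be as in Section 3. Suppose that $\delta(s)\le\frac32s\delta'(s)+R\sqrt s$ almost everywhere on an interval $[s_1,s_2]\subset(0,t_1)$. Then $(s^{-2/3}\delta)'\ge-\frac23Rs^{-7/6}$ there, and integration gives
\begin{equation}\label{ode}
\frac{\delta(s_1)}{\sqrt{s_1}}\le\Big(\frac{s_1}{s_2}\Big)^{1/6}\frac{\delta(s_2)}{\sqrt{s_2}}+4R.
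\end{equation}

\noindent\underline{Step 1} (The total dissipation).\quad
Put $Q=F(0)-F(t_1)$. As in \eqref{dist}, we have $W_2(n_0,n(t_1))^2\le T_0Q$. Hence
\[
\int|x|^2n(t_1)\le2\int|x|^2n_0+2T_0Q.
\]
The inequality $-u\log u\le u\psi+e^{-\psi}$ with $\psi=|x|^2/(4T_0)$ yields $-H(n(t_1))\le\frac12Q+C_0$. Interpolating between $L^1$ and $L^{3/2,\infty}$, we also have
\[
\norm{\na\Gamma n(t_1)}_2^2\le C\norm{n(t_1)}_{6/5}^2\le CMK.
\]
Since $F\ge H(n)-\frac12\norm{\na\Gamma n}_2^2$, we conclude that $Q\le C_0K$. By Duhamel's formula $\norm{c(t)}_2\le\norm{c_0}_2+CMt^{1/4}$, so $\beta\le C_0$. Therefore $\delta(t_0/2)\le C_0K$.

\smallskip\noindent\underline{Step 2} (A polynomial bound at all small scales).\quad
We apply \eqref{ode} with $s_2=t_0/2$ and $R=K^5$, which is allowed by Proposition \ref{decay}(a). This gives $S_0\in(0,t_0/2]$, depending only on $n_0,c_0,\tau,\gamma,t_0,T_0$, such that
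\begin{equation}\label{poly}
\frac{\delta(s)}{\sqrt s}\le K+4K^5\le K^6\qquad\mbox{for }0<s\le S_0.
\end{equation}
We set $\lambda_0=1/S_0$.

\smallskip\noindent\underline{Step 3} (Decay across the band).\quad
Let $\lambda\ge\lambda_0$ satisfy \eqref{gap}, and put
\[
S=K^{-20}\lambda^{-1}\le S_0,\qquad s_*=K^{-42}S.
\]
For $s\in[s_*,S]$ the interval $[K^{-20}/s,K^{20}/s]$ lies in $[\lambda,K^{82}\lambda]$. Hence \eqref{good} holds for all these $s$. By Proposition \ref{decay}(b), \eqref{ode} and \eqref{poly},
\[
\frac{\delta(2s_*)}{\sqrt{2s_*}}\le(2K^{-42})^{1/6}K^6+4\sigma\le5\sigma,
\]
provided that $K_0\ge2/\sigma$. Consequently $\sqrt s\,\delta'(s)\le10\sigma$ on a subset of $(s_*,2s_*)$ of positive measure.

We pick $s$ in this subset for which Proposition \ref{decay}(c) holds. After the scaling \eqref{scale} with $r=\sqrt s$, Lemma \ref{local} applies at the time corresponding to $t_1-s$. It gives
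\[
T-t_1\ge s\ge K^{-62}\lambda^{-1},\qquad\norm{n(t_1)}_\infty\le C/s\le CK^{62}\lambda.
\]
Taking $K_0\ge C$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}.]
Let $K=K(t)$ and $\lambda_k=K^{83k}\lambda_0$ for $k=0,1,2,\dots$. The intervals $[\lambda_k,K^{82}\lambda_k]$ are disjoint. Hence \eqref{gap} holds with $\lambda=\lambda_k$ for some
\[
k\le\ep_*^{-1}\log^3K\int n(t)^{3/2}.
\]
By Theorem \ref{thm1}, the left-hand side of \eqref{apriori} is at most $K^{83k+63}\lambda_0$. This proves \eqref{apriori}.

Now let $T<\infty$. We take $t_0=T/2$ and $T_0=T$, and write $L=\log\frac1{T-t}$. By \eqref{apriori},
\begin{equation}\label{last}
L\le C_0+C\Big(1+\int n(t)^{3/2}\Big)\log^4K(t)\qquad\mbox{for }T/2\le t<T.
\end{equation}
If $K_\infty<\infty$, this gives \eqref{rate2} for $t$ close to $T$.

For \eqref{rate}, let $N=\sup_{s\le t}\int n(s)^{3/2}$, and let $t$ be so close to $T$ that $L$ is large. If $N\ge L$, there is nothing to prove. If $N<L$, then
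\[
K(t)\le K_0+\norm{\na c_0}_3+L^{2/3}\le L,
\]
and \eqref{last} gives $\int n(t)^{3/2}\ge L/(C\log^4L)$. This proves \eqref{rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT} T. Barker, H. Miura and J. Takahashi, Critical norm blow-up rates for the energy supercritical nonlinear heat equation, arXiv:2412.09876.

\bibitem{BP} T. Barker and C. Prange, Quantitative regularity for the Navier-Stokes equations via spatial concentration, \emph{Comm. Math. Phys.} 385 (2021).

\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao and M. Winkler, Toward a mathematical theory of Keller-Segel models of pattern formation in biological tissues, \emph{Math. Models Methods Appl. Sci.} 25 (2015).

\bibitem{BCKKLL} A. Blanchet, J. A. Carrillo, D. Kinderlehrer, M. Kowalczyk, P. Lauren\c cot and S. Lisini, A hybrid variational principle for the Keller-Segel system in $\R^2$, \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015).

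\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel and S. C. Venkataramani, Diffusion, attraction and collapse, \emph{Nonlinearity} 12 (1999).

\bibitem{Cao} X. Cao, An interpolation inequality and its application in Keller-Segel model, arXiv:1707.09235.

\bibitem{ChS} L. D. Chabi and Ph. Souplet, Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$, arXiv:2601.14469.

\bibitem{CP} L. Corrias and B. Perthame, Critical space for the parabolic-parabolic Keller-Segel model in $\R^d$, \emph{C. R. Math. Acad. Sci. Paris} 342 (2006).

\bibitem{DL} F. Da Lio, Partial regularity for stationary solutions to Liouville-type equation in dimension 3, \emph{Comm. Partial Differential Equations} 33 (2008).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003).

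\bibitem{FWWW} H. Fu, K. Wang, W. Wang and K. Wu, Small-energy regularity for stationary weak solutions of the Liouville equation, arXiv:2609.26026.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970).

\bibitem{KoS} H. Kozono and Y. Sugiyama, Global strong solution to the semi-linear Keller-Segel system of parabolic-parabolic type with small data in scale invariant spaces, \emph{J. Differential Equations} 247 (2009).

\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem{MT} H. Miura and J. Takahashi, Blow-up of the critical norm for a supercritical semilinear heat equation, arXiv:2206.10790.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).

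\bibitem{Pa} C. S. Patlak, Random walk with persistence and external bias, \emph{Bull. Math. Biophys.} 15 (1953).

\bibitem{Pe} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).

\bibitem{SW} Ph. Souplet and M. Winkler, Blow-up profiles for the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$, \emph{Comm. Math. Phys.} 367 (2019).

\bibitem{Tao} T. Tao, Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, \emph{Proc. Sympos. Pure Math.} 104, Amer. Math. Soc., 2021.

\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, Grad. Stud. Math. 58, Amer. Math. Soc., 2003.

\bibitem{W1} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, \emph{J. Math. Pures Appl.} 100 (2013).

\bibitem{W2} M. Winkler, Single-point blow-up in the Cauchy problem for the higher-dimensional Keller-Segel system, \emph{Nonlinearity} 33 (2020).

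\end{thebibliography}

\end{document}
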